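# Reasoning over Finite Models in Description Logics with Concrete Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concrete domains let description logics compare data such as numbers, time intervals and regions. Reasoning with general TBoxes is decidable for ω-admissible domains, but the known procedures produce infinite models and do not determine whether a finite model exists. We give a sound, complete and terminating algorithm for finite satisfiability in $\mathcal{ALCI}(\mathfrak D)$. It applies to every domain $\mathfrak D$ that can be presented in an effective ω-categorical Ramsey structure. Examples are linear and partial orders, Allen's interval relations, RCC8, words under the prefix order, and finite sets with Boolean operations. If the Ramsey structure is finitely bounded and homogeneous, the problem is in coNExpTime. This bound is optimal: we give one such domain for which finite satisfiability is coNExpTime-complete. For Allen's relations and RCC8 the problem is ExpTime-complete.

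## 1 Introduction

Description logics (DLs) with *concrete domains* attach data values to individuals and constrain the values of neighbouring individuals (Baader and Hanschke 1991). With general TBoxes this easily leads to undecidability. Lutz and Miličić (2007) regained decidability for *ω-admissible* domains, their main examples being Allen's interval relations and the region calculus RCC8. Baader and Rydval (2022) showed that every finitely bounded homogeneous structure gives rise to such a domain. For these structures, reasoning in $\mathcal{ALC}(\mathfrak D)$ is in ExpTime (Borgwardt et al. 2024; see also Demri and Gu 2026).

These results concern arbitrary models. When a TBox describes a database, a schedule or a map, only finite models are intended, and the answers change.

**Example 1.** Over $(\mathbb Q,<)$, consider the axiom
$$\top\sqsubseteq\exists(\mathit{time},\ \mathit{next}\,\mathit{time}).{<}$$
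It says that every event is followed by a later one. It has a model, but no finite model.

Here the fault can be seen by following a single requirement. In general it comes from the interaction of several.

**Example 2.** Let $\mathit{Betw}(a,b,c)$ say that the rational $b$ lies strictly between $a$ and $c$, in either direction. The axiom
$$\top\sqsubseteq\exists(\mathit{first}\,\mathit{pos},\ \mathit{pos},\ \mathit{second}\,\mathit{pos}).\mathit{Betw}$$
places every individual between two others. It has no finite model, since some individual would have the least position. Yet a path that only follows *first*, or only follows *second*, can alternate between two positions forever.

To expose the fault in Example 2, one follows whichever neighbour has the smaller position. This rule cannot be stated with betweenness, but it can be stated once the order is added. We show that a simple rule of this kind always exists, provided the domain is expanded to a *Ramsey structure*. Finite satisfiability then reduces to finitely many tests for cycles.

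Our contributions are the following.

- Finite satisfiability in $\mathcal{ALCI}(\mathfrak D)$ is decidable for every domain with a Ramsey presentation. It is in coNExpTime if the presenting structure is finitely bounded and homogeneous (Proposition 5). To our knowledge, this is the first general decidability result for finite models of TBoxes with concrete domains.
- For one finitely bounded homogeneous Ramsey domain the problem is coNExpTime-complete, already without inverse roles (Proposition 7). So finite reasoning can be harder than unrestricted reasoning, unless ExpTime = NExpTime.
- For linear orders, Allen's relations and RCC8, the problem is ExpTime-complete (Proposition 10).

We do not show that every ω-admissible domain has a Ramsey presentation, although we know of no exception. Section 7 returns to this point.

Section 2 fixes notation and Section 3 introduces Ramsey presentations. Section 4 describes the algorithm, and Section 5 proves the lower bound. Temporal and spatial domains are treated in Section 6. Section 7 discusses related work and Section 8 concludes. The longer proofs are in the Appendix.

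## 2 Preliminaries

A *concrete domain* is a structure $\mathfrak D$ with a finite relational signature. A *constraint* is a quantifier-free formula over this signature, with equality allowed.

A *role* $R$ is a role name $r$ or its inverse $r^-$, where $(r^-)^-=r$. A *path* has the form $g$ or $Rg$, for a feature name $g$. The concepts of $\mathcal{ALCI}(\mathfrak D)$ are
$$C::=B\mid\neg C\mid C\sqcap C\mid\exists R.C\mid\exists(p_1,\dots,p_k).\varphi,$$
where $B$ is a concept name, the $p_i$ are paths, and $\varphi$ is a constraint in $k$ variables. We use the usual abbreviations, and write $\forall(\bar p).\varphi$ for $\neg\exists(\bar p).\neg\varphi$. The fragment without inverse roles is $\mathcal{ALC}(\mathfrak D)$.

An interpretation $\mathcal I$ treats concept names, roles, $\neg$, $\sqcap$ and $\exists R.C$ as usual. It interprets each feature $g$ as a partial function $g^{\mathcal I}$ from $\Delta^{\mathcal I}$ to $\mathfrak D$. At an element $e$, the path $g$ has the value $g^{\mathcal I}(e)$, if defined. The path $Rg$ has all values $g^{\mathcal I}(e')$ with $(e,e')\in R^{\mathcal I}$. The element $e$ satisfies $\exists(p_1,\dots,p_k).\varphi$ if some values of $p_1,\dots,p_k$ at $e$ satisfy $\varphi$.

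A *TBox* is a finite set of inclusions $C\sqsubseteq C'$. A concept is *finitely satisfiable* w.r.t. a TBox if it has an instance in a model of the TBox with finite $\Delta^{\mathcal I}$. The domain $\mathfrak D$ is fixed and is not part of the input.

Let $\mathfrak A$ be a countable structure with universe $A$. *Orbits* and *invariant* sets refer to its automorphism group $\mathrm{Aut}(\mathfrak A)$. The structure is:

- *ω-categorical* if each $A^n$ has finitely many orbits. The invariant relations are then exactly the first-order definable ones.
- *effective* if, in addition, its first-order theory is decidable and formulas defining the orbits of $A^n$ can be computed from $n$.
- *homogeneous* if every isomorphism between finitely generated substructures extends to an automorphism.
- *finitely bounded* if its signature is finite and relational and, for some $k$, a finite structure embeds into $\mathfrak A$ whenever all its substructures of size at most $k$ do.

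In a finitely bounded homogeneous structure, every definable relation has a quantifier-free definition. The orbits of $A^n$ correspond to atomic diagrams and can be listed in time $2^{\mathrm{poly}(n)}$. Such a structure is effective.

We give $\mathrm{Aut}(\mathfrak A)$ the topology of pointwise convergence. We call $\mathfrak A$ *Ramsey* if every continuous action of $\mathrm{Aut}(\mathfrak A)$ on a nonempty compact Hausdorff space has a fixed point. The name comes from a theorem of Kechris, Pestov and Todorcevic (2005): a locally finite homogeneous structure with a linear order in its signature has this property iff its finite substructures form a Ramsey class.

## 3 Ramsey Concrete Domains

A finite interpretation uses finitely many values. We may therefore replace $\mathfrak D$ by any structure with the same satisfiable constraints.

**Definition 1.** A *presentation* of $\mathfrak D$ consists of

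- an effective ω-categorical structure $\mathfrak A$,
- a definable set $V\subseteq A^d$, and
- for each relation symbol of $\mathfrak D$, and for equality, a definable relation on $V$ of the same arity,

such that a constraint is satisfiable in $\mathfrak D$ iff it is satisfiable in $V$. The presentation is *Ramsey* if $\mathfrak A$ is Ramsey. It is *bounded* if $\mathfrak A$ is finitely bounded and homogeneous.

The atomic diagram of a finite family of values is a single constraint. Hence every finite family in $\mathfrak D$ has a *counterpart* in $V$ that satisfies the same constraints, and conversely.

**Example 3.** The following structures are Ramsey; see Kechris et al. (2005) and Bodirsky (2015).

1. The order $(\mathbb Q,<)$. It presents $\mathbb N$, $\mathbb Z$, $\mathbb Q$ and $\mathbb R$ with their orders. With $V=\{(a,b)\mid a<b\}$ it presents Allen's relations.
2. The generic partial order with a linear extension. It presents set inclusion and divisibility, since every finite partial order embeds into both.
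3. The generic convexly ordered set of leaves of a binary tree. It presents the prefix order on $\{0,1\}^*$, a pair of distinct leaves standing for their youngest common ancestor.
4. The atomless Boolean algebra with its generic natural order. It presents finite sets with the graphs of union, intersection and difference. It also presents RCC8 (Appendix A).

The presentations in the first three items are bounded.

## 4 An Algorithm for Finite Satisfiability

We translate a TBox into a system of local requirements, and then search for a certificate that no finite set meets them.

### 4.1 Requirement Systems

**Definition 2.** A *requirement system* over $\mathfrak A$ is a tuple $S=(\Omega,\to_1,\dots,\to_m)$ with $m\ge1$. The set of *positions* $\Omega$ is an invariant subset of $Q\times A^n$, where $n\ge1$ and $Q$ is a finite set on which automorphisms act trivially. Each $\to_i$ is an invariant binary relation on $\Omega$.

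A set $X\subseteq\Omega$ is *closed* if every $x\in X$ has a $\to_i$-successor in $X$ for every $i$. The *kernel* $\ker S$ is the union of all finite closed sets.

The kernel is invariant. We represent $S$ by listing the orbits of $\Omega$, $\Omega^2$ and $\Omega^3$, their projections, and the orbits contained in each $\to_i$. We write $|S|$ for the size of this representation.

Fix a presentation of $\mathfrak D$, a concept $C_0$ and a TBox $\mathcal T$, of total size $w$. A *label* is a pair $(t,\nu)$, where $t$ is a set of subconcepts of the input and $\nu$ is a partial map from its features to $V$.

Consider a label $(t,\nu)$, called the *centre*, together with a list of at most $w+1$ *neighbours* $(R_j,(t_j,\nu_j))$. Each $R_j$ is a role of the input or the inverse of one. Here the path $g$ has the value $\nu(g)$, and the path $Rg$ has the values $\nu_j(g)$ with $R_j=R$. This configuration is a *star* if the following hold for all subconcepts of the input:

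1. $\neg C\in t$ iff $C\notin t$, and $C\sqcap C'\in t$ iff $C,C'\in t$.
2. If $C\sqsubseteq C'$ is in $\mathcal T$ and $C\in t$, then $C'\in t$.
3. $\exists R.C\in t$ iff $R_j=R$ and $C\in t_j$ for some $j$.
4. $\exists(\bar p).\varphi\in t$ iff some values of the paths $\bar p$ satisfy $\varphi$.

A star is *initial* if $C_0\in t$.

The system $S_{\mathcal T}$ has the stars as positions and $m=w+1$. Suppose $s$ has centre $\lambda$ and $j$-th neighbour $(R,\lambda')$. Then $s\to_js'$ holds iff $s'$ has centre $\lambda'$ and has $(R^-,\lambda)$ among its neighbours. If $s$ has fewer than $j$ neighbours, then $s\to_js'$ holds iff $s'$ is the same star as $s$.

The values of a star are stored in $A^n$, with unused coordinates filled arbitrarily. The remaining information is stored in $Q$. Thus $n$ is polynomial in $w$, and $|Q|\le2^{\mathrm{poly}(w)}$.

**Proposition 1.** *$C_0$ is finitely satisfiable w.r.t. $\mathcal T$ iff $\ker S_{\mathcal T}$ contains an initial star.*

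*Proof.* ($\Rightarrow$) Take a finite model and replace its values by counterparts in $V$. Label each element by its values and the subconcepts it satisfies. For each element $e$, choose at most $w$ pairs $(R,e')$ with $(e,e')\in R^{\mathcal I}$ that witness all existential subconcepts true at $e$.

Let $X$ consist of the configurations formed by an element, its chosen pairs, and at most one further pair $(R,e')$ with $(e,e')\in R^{\mathcal I}$. These are stars: true existential concepts have their witnesses, and false ones have none among actual neighbours. The set $X$ is finite and contains an initial star. It is closed, because a neighbour $(R,e')$ of $e$ is answered by the star of $e'$ with the further pair $(R^-,e)$.

($\Leftarrow$) Let $X$ be a finite closed set containing an initial star, and write $\lambda_s=(t_s,\nu_s)$ for the centre of $s$. Put $\Delta^{\mathcal I}=X$. Read concept names from $t_s$, and read features from $\nu_s$, using counterparts in $\mathfrak D$ of the values in $X$. Let $(s,s')\in r^{\mathcal I}$ iff $(r,\lambda_{s'})$ is a neighbour of $s$ and $(r^-,\lambda_s)$ is a neighbour of $s'$.

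For every $s$, the set $\{(R,\lambda_{s'})\mid(s,s')\in R^{\mathcal I}\}$ equals the set of neighbours of $s$. One inclusion holds by definition and the other because $X$ is closed. By induction on $C$, conditions 1, 3 and 4 now give $s\in C^{\mathcal I}$ iff $C\in t_s$. So $C_0$ has an instance, and $\mathcal I$ is a model of $\mathcal T$ by condition 2. ∎

### 4.2 Refutations

**Definition 3.** A *candidate* is a pair $(U,\sigma)$, where $U\subseteq\Omega$ is invariant and $\sigma:U\to\{1,\dots,m\}$ is constant on each orbit. Write $x\to_\sigma y$ if $x\in U$ and $x\to_{\sigma(x)}y$. Let $\mathit{conn}_\sigma$ be the transitive closure of $\to_\sigma$. The candidate is a *refutation* if

- (i) $x\to_\sigma y$ implies $y\in U$, and
- (ii) $\mathit{conn}_\sigma$ contains no pair $(x,x)$.

The algorithm tests all candidates for $S_{\mathcal T}$. It answers "not finitely satisfiable" iff there is a refutation $(U,\sigma)$ such that $U$ contains all initial stars.

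### 4.3 Illustration of the Algorithm

Example 2 amounts to the following system. The positions are the triples $(a,b,c)$ with $\mathit{Betw}(a,b,c)$. The relation $\to_1$ leads to any triple with middle entry $a$, and $\to_2$ to any triple with middle entry $c$.

Over $(\mathbb Q,<)$ there are two orbits, given by $a<b<c$ and $c<b<a$. Let $\sigma$ be $1$ on the first and $2$ on the second. The middle entry decreases along $\to_\sigma$, so $(\Omega,\sigma)$ is a refutation.

Over $(\mathbb Q,\mathit{Betw})$, which is not Ramsey, there is a single orbit. The choice $\sigma=1$ admits the cycle
$$(1,0,-1)\to_1(0,1,2)\to_1(1,0,-1),$$
and $\sigma=2$ fails symmetrically. No refutation has $U\ne\emptyset$, although the kernel is empty. So the Ramsey property cannot be dropped from Proposition 4 below.

### 4.4 Termination, Soundness, and Completeness

**Proposition 2 (termination).** *There are finitely many candidates. Whether a candidate is a refutation can be decided in time polynomial in $|S|$.*

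*Proof.* A candidate is a partial function on the finite set of orbits of $\Omega$. Condition (i) is read off the orbits of $\Omega^2$.

For (ii), start with the orbits contained in $\to_\sigma$. Whenever an orbit of triples $(x,y,z)$ has the orbits of $(x,y)$ and $(y,z)$ in the current set, add the orbit of $(x,z)$. After at most $|S|$ additions the set is stable, and its union is $\mathit{conn}_\sigma$. It remains to check that it contains no diagonal orbit. ∎

**Proposition 3 (soundness).** *If $(U,\sigma)$ is a refutation, then $U\cap\ker S=\emptyset$.*

*Proof.* Let $X$ be finite and closed. Each element of $X\cap U$ has a $\to_\sigma$-successor in $X$, which lies in $U$ by (i). If $X\cap U$ were nonempty, it would contain a $\to_\sigma$-cycle, contradicting (ii). ∎

**Proposition 4 (completeness).** *If $\mathfrak A$ is Ramsey, there is a refutation $(U,\sigma)$ with $U=\Omega\setminus\ker S$.*

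*Proof.* Put $U=\Omega\setminus\ker S$. We first consider arbitrary maps $\sigma:U\to\{1,\dots,m\}$. Call $\sigma$ *good on* $F\subseteq U$ if no element of $F$ has a $\to_\sigma$-successor in $\ker S$, and $F$ contains no $\to_\sigma$-cycle.

*Every nonempty finite $F\subseteq U$ contains an $x$ that, for some $i$, has no $\to_i$-successor in $F\cup\ker S$.* Otherwise, choose such a successor for every $x\in F$ and every $i$. For each chosen successor in $\ker S$, choose a finite closed set containing it. The union of these sets with $F$ is finite and closed. Then $F\subseteq\ker S$, a contradiction.

*For every finite $F\subseteq U$, some map is good on $F$.* We use induction on $|F|$; the empty case is trivial. Take $x$ and $i$ as above, take a map that is good on $F\setminus\{x\}$, and reset its value at $x$ to $i$. Then $x$ has no $\to_\sigma$-successor in $F\cup\ker S$. In particular it lies on no cycle in $F$.

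Now consider the compact space $\{1,\dots,m\}^U$. Being good on $F$ depends only on the restriction to $F$, so it is a closed condition. A map that is good on $F\cup F'$ is good on both sets. By compactness, the set $Z$ of maps that are good on every finite $F\subseteq U$ is nonempty and compact.

The group $\mathrm{Aut}(\mathfrak A)$ acts on $\{1,\dots,m\}^U$ by $(\alpha\sigma)(x)=\sigma(\alpha^{-1}x)$. This action is continuous, because every position has an open stabiliser. It preserves $Z$, because $\ker S$ and the relations $\to_i$ are invariant. Since $\mathfrak A$ is Ramsey, it fixes some $\sigma\in Z$. This $\sigma$ is constant on orbits, and membership in $Z$ gives (i) and (ii). ∎

**Proposition 5.** *If $\mathfrak D$ has a Ramsey presentation, finite satisfiability in $\mathcal{ALCI}(\mathfrak D)$ is decidable. If it has a bounded Ramsey presentation, the problem is in coNExpTime.*

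*Proof.* The algorithm is correct by Propositions 1, 3 and 4. Since $\mathfrak A$ is effective, the representation of $S_{\mathcal T}$ can be computed, and the algorithm terminates by Proposition 2.

For a bounded presentation, the orbits of $(Q\times A^n)^k$, $k\le3$, can be listed in time $2^{\mathrm{poly}(w)}$. Membership in $\Omega$ and in $\to_j$ is read off their atomic diagrams. So the representation is computed in exponential time. Finite *un*satisfiability is then certified by guessing one candidate and testing it, which takes nondeterministic exponential time. ∎

## 5 A Domain with Hard Finite Reasoning

Let $(\Lambda,<,E)$ be the ordered random graph, that is, the countable homogeneous structure whose finite substructures are all finite linearly ordered graphs. Its elements are called *levels*. A *point* is a function $\Lambda\to\mathbb Q$ with finite support. For distinct points $x,y$, let
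$$d(x,y)=\max\{v\in\Lambda\mid x(v)\ne y(v)\},$$
and let $x<y$ mean that $x(v)<y(v)$ for $v=d(x,y)$.

**Definition 4.** The universe of $\mathfrak H$ consists of the points and the levels. Its relations are the set of points, the order on points, and the relations $s<t$ and $E(s,t)$. Here each of $s,t$ is either a level variable or an expression $d(x,y)$ for distinct points $x,y$.

This is a finite signature of arity at most four. The relation
$$\mathit{Up}(x,v,y)\quad\text{iff}\quad x<y\text{ and }d(x,y)=v$$
is expressible by a constraint.

**Proposition 6.** *$\mathfrak H$ is finitely bounded, homogeneous and Ramsey.*

*Proof sketch.* With the levels held fixed, the points form a homogeneous Ramsey ultrametric space. The levels themselves form a homogeneous Ramsey structure, and both properties pass to the combination. The full proof is in Appendix B.1. ∎

**Proposition 7.** *Finite satisfiability is coNExpTime-complete in $\mathcal{ALC}(\mathfrak H)$ and in $\mathcal{ALCI}(\mathfrak H)$.*

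*Proof.* The upper bound follows from Propositions 5 and 6.

For the lower bound we use Succinct 3SAT, which is NExpTime-complete (Papadimitriou 1994, Chapter 20). An instance is a circuit that maps each clause number $c\in\{0,1\}^k$ to three literals. Each literal consists of a sign and a variable $h\in\{0,1\}^k$. Let $\Phi$ be the conjunction of these $2^k$ clauses. We construct a TBox that has a finite model iff $\Phi$ is unsatisfiable.

Use $k$ concept names for the input bits of the circuit, and one concept name with a defining equivalence for each gate. Each element then encodes a clause. Let the output concept $P_i$ say that its $i$-th literal is positive, and let $H_{i,b}$ give bit $b$ of the variable of that literal.

Take roles $r_1,r_2,r_3$ and features $g,l_1,l_2,l_3,j_1,\dots,j_k$. Add axioms saying that every feature is defined everywhere. For all $i\le3$ and $b\le k$, add
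$$
\begin{aligned}
\top&\sqsubseteq\exists r_i.\top\ \sqcap\ \forall(j_b,\,r_ij_b).{=}
&\qquad H_{i,b}&\equiv\exists(l_i,\,j_b).E\\
P_i&\sqsubseteq\forall(g,\,l_i,\,r_ig).\mathit{Up}
&\neg P_i&\sqsubseteq\forall(r_ig,\,l_i,\,g).\mathit{Up}
\end{aligned}
$$
This TBox is computed in polynomial time.

*Suppose $\Phi$ is unsatisfiable.* Choose distinct levels $v_h$, for $h\in\{0,1\}^k$, and $u_1,\dots,u_k$, such that $E(v_h,u_b)$ holds iff bit $b$ of $h$ is $1$. The elements of the model are the assignments $\beta:\{0,1\}^k\to\{0,1\}$. The element $\beta$ encodes some clause that it falsifies. Its $g$-value is the point that maps each $v_h$ to $\beta(h)$ and all other levels to $0$. Its $j_b$-value is $u_b$.

Let the $i$-th literal of this clause have variable $h$. Then the $l_i$-value of $\beta$ is $v_h$, and its only $r_i$-successor is $\beta$ with the value of $h$ flipped. Since the literal is false under $\beta$, the flip raises coordinate $v_h$ if the literal is positive and lowers it otherwise. So all axioms hold.

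*Suppose $\beta$ satisfies $\Phi$ and a finite model exists.* At each element, choose a literal of its clause that is true under $\beta$, say the $i$-th, and move to an $r_i$-successor. These moves contain a cycle $e_0,\dots,e_p=e_0$. Let $x_t$ be the $g$-value of $e_t$, and let $v_t$ be the $l_i$-value of $e_t$ for the literal chosen there. Put $v=\max_tv_t$.

The difference $x_{t+1}(v)-x_t(v)$ is zero if $v_t<v$. If $v_t=v$, it is nonzero and has the sign of the chosen literal. The differences sum to zero, so both a positive and a negative literal are chosen with level $v$. The values of $j_1,\dots,j_k$ are constant on the cycle, so these two literals have the same variable. Both are true under $\beta$, a contradiction. ∎

## 6 Temporal and Spatial Domains

For the two domains of Lutz and Miličić, the search through all candidates can be avoided.

### 6.1 Linear Orders

Let $S$ be a system over $(\mathbb Q,<)$. We define a game on the orbits of $\Omega$. At an orbit $o$, Refuter chooses $i$. Prover then chooses an orbit $\tau\subseteq{\to_i}$ with first projection $o$, and loses if there is none. Play continues at the second projection of $\tau$.

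In an infinite play $\tau_1\tau_2\cdots$, the orbit $\tau_{t+1}$ compares each of the $n$ coordinates at time $t$ with each coordinate at time $t+1$. A *thread* chooses one coordinate at each time from some time on. It *diverges* if it is monotone, in either direction, with infinitely many strict steps. Prover wins an infinite play iff no thread diverges.

**Proposition 8.** *An orbit $o$ is contained in $\ker S$ iff Prover has a winning strategy from $o$. The kernel can be computed in time $(2^n|S|)^{\mathrm{poly}(n)}$.*

*Proof sketch.* Inside a finite closed set no thread can diverge. Conversely, a winning strategy played against a refutation yields a periodic play without divergent threads. Such a play can be realised by a cycle of positions, which a refutation forbids. The full proof is in Appendix B.2. ∎

### 6.2 RCC8

The values of RCC8 are the nonempty regular closed subsets of the plane, called *regions*. The eight base relations are equality, DC, EC, PO, the proper part relations TPP and NTPP, and the converses of the last two. Every pair of regions is in exactly one of them. There is a finitely bounded homogeneous structure $\mathfrak R$ with the same finite substructures (Bodirsky and Wölfl 2011; Renz 2002). It gives a bounded presentation.

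A tuple of rationals *ranks* a tuple of regions if equal regions get equal numbers and a proper part gets a smaller number than the whole.

Given a system $S$ over $\mathfrak R$, define a system $S^\sharp$ over $(\mathbb Q,<)$. Its positions are the pairs $(o,\rho)$, where $o$ is an orbit of $\Omega$ and $\rho\in\mathbb Q^n$. Let $(o,\rho)\to_i(o',\rho')$ hold iff there are $x\in o$ and $x'\in o'$ such that $x\to_ix'$ and $\rho\rho'$ ranks the $2n$ regions of $x$ and $x'$.

**Proposition 9.** *An orbit $o$ is contained in $\ker S$ iff $(o,\rho)\in\ker S^\sharp$ for some $\rho$.*

*Proof sketch.* A finite closed set of $S^\sharp$ bounds the length of chains of proper parts. Under such a bound, every unsatisfiable RCC8 network contains a small unsatisfiable one. Finite controllability of the guarded fragment supplies a finite structure that avoids all the small ones. The full proof is in Appendix B.3. ∎

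**Proposition 10.** *Finite satisfiability in $\mathcal{ALCI}(\mathfrak D)$ is ExpTime-complete if $\mathfrak D$ is RCC8 or has a presentation in $(\mathbb Q,<)$. The latter case includes Allen's relations.*

*Proof.* As in Proposition 5, $S_{\mathcal T}$ is computed in exponential time, and $n$ is polynomial. For RCC8, the same holds for $S_{\mathcal T}^\sharp$. Membership follows from Propositions 1, 8 and 9. Hardness is inherited from $\mathcal{ALC}$ with TBoxes, which is ExpTime-hard and has the finite model property (Schild 1991). ∎

## 7 Discussion and Related Work

The procedures of Lutz and Miličić (2007), Borgwardt et al. (2024) and Demri and Gu (2026) amalgamate local solutions along a tree. Finite models differ in two respects:

- They contain cycles, and amalgamation does not guarantee that a cycle of local solutions can be closed.
- Proposition 7 shows that the difference affects complexity, even for finitely bounded homogeneous domains.

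The closest result on finite models is due to Bojańczyk (2002), who decides whether a two-way alternating automaton accepts a finite graph. Bárány and Bojańczyk (2012) extend this to guarded fixpoint logic. Such automata can forbid cycles of order constraints, so they offer another route to the case of linear orders. Our main addition is a method that needs no description of the unsatisfiable constraint networks of the domain.

Using the Ramsey property to make a solution invariant is a known technique. Bodirsky, Pinsker and Tsankov (2013) use it to decide definability problems. Klin et al. (2015) use the fixed point formulation to solve infinite definable constraint satisfaction instances. We apply it to a witness that no finite model exists.

The thread argument for linear orders follows the analysis of constraint LTL by Demri and D'Souza (2007). It is also close to size-change termination (Lee et al. 2001). In Proposition 7, one side picks a clause and the other picks a literal. This is the pattern of the coNP-hardness proof for generalized energy games (Chatterjee et al. 2010). The domain $\mathfrak H$ lets polynomially many features play the part of exponentially many counters.

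Our hypothesis is related to a question of Bodirsky, Pinsker and Tsankov (2013): does every homogeneous structure in a finite relational signature have a homogeneous Ramsey expansion by finitely many relations? A positive answer that preserves finite boundedness would extend Proposition 5 to all finitely bounded homogeneous domains. For ω-categorical structures in general, an ω-categorical Ramsey expansion need not exist (Evans et al. 2019).

## 8 Conclusions and Outlook

Over a Ramsey structure, the absence of a finite model always has a simple certificate. It selects one requirement for each orbit, in such a way that following the selected requirements never closes a cycle. This gives decidability for a wide class of concrete domains and an optimal coNExpTime bound for bounded Ramsey presentations. It also leads to ExpTime-completeness for Allen's relations and RCC8.

Two questions remain. The first is whether finite satisfiability is decidable for every ω-admissible domain. The second concerns number restrictions together with inverse roles, where one must count how often each star is used.

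## Appendix A. Additional Preliminaries

Two regions are in *contact* if they intersect, and they *overlap* if their interiors do. DC means no contact, and EC means contact without overlap. PO means overlap with neither region contained in the other. A proper part is NTPP if it lies in the interior of the whole, and TPP otherwise.

A *network* is a finite set of variables together with a set of atoms over these five relations. A network that is satisfiable by nonempty regular closed sets in some topological space is satisfiable in the plane (Renz 2002).

A *fork* is a space with two open points $\ell_0,\ell_1$ and a third point that lies in the closure of each. In a finite disjoint union of forks, a regular closed set $u$ is described by two bits $u^0,u^1$ per fork, recording which open points it contains. Then:

- $u\subseteq v$ iff $u^i\to v^i$ holds in all forks, for all $i$;
- $u$ lies in the interior of $v$ iff $u^i\to v^j$ holds in all forks, for all $i,j$;
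- $u$ and $v$ overlap iff $u^i\wedge v^i$ holds in some fork, for some $i$;
- $u$ and $v$ are in contact iff $u^i\wedge v^j$ holds in some fork, for some $i,j$.

Forks suffice for satisfiability (Wolter and Zakharyaschev 2000), as the following argument recalls. Given finitely many regions, remove their boundaries from the plane. Divide the remaining dense open set into finitely many *cells* according to membership in the regions. A point belongs to a region iff some cell having it in its closure lies in that region. It is an interior point iff all such cells do. Take one fork for each pair of cells, possibly equal, whose closures meet. This preserves nonemptiness and the four relations above.

The four conditions also define the base relations on nonzero pairs $(u^0,u^1)$ of elements of a Boolean algebra, with one fork for each atom of a finite subalgebra. This is the presentation of RCC8 in Example 3.

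We also use *finite controllability of the guarded fragment* (Bárány et al. 2014). Let $\psi$ be a sentence of the guarded fragment, with equality allowed, and let $q$ be a union of Boolean conjunctive queries. If $\psi\wedge\neg q$ has a model, then it has a finite model.

## Appendix B. Proofs

### B.1 Proof of Proposition 6

Let $N$ be the group of permutations of the points that preserve the order and every value $d(x,y)$. We use two known facts.

- The ordered random graph is Ramsey (see Kechris et al. 2005).
- Every bijection between finite sets of points that preserves the order and $d$ extends to an element of $N$. Moreover, every continuous action of $N$ on a nonempty compact Hausdorff space has a fixed point (Nguyen Van Thé 2009). Here $(\Lambda,<)$ is identified with the positive rationals, so that the points form the ordered ultrametric Urysohn space.

The group $N$ acts on $\mathfrak H$, fixing all levels. The group $H=\mathrm{Aut}(\Lambda,<,E)$ acts on $\mathfrak H$ by moving levels and permuting the coordinates of points. Both embeddings into $\mathrm{Aut}(\mathfrak H)$ are continuous, the second because points have finite support. As the kernel of restriction to $\Lambda$, the subgroup $N$ is normal, and $\mathrm{Aut}(\mathfrak H)=HN$.

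*Homogeneity.* Let $f$ be an isomorphism between finite substructures. Extend its action on levels by $d(x,y)\mapsto d(fx,fy)$. By the choice of signature, this is a well-defined finite partial isomorphism of $\Lambda$. It extends to some $h\in H$. On points, $h^{-1}f$ preserves the order and $d$, so it extends to some $\eta\in N$. Then $h\eta$ extends $f$.

*Ramsey property.* Let $\mathrm{Aut}(\mathfrak H)$ act continuously on a nonempty compact Hausdorff space. The set of points fixed by $N$ is nonempty and compact. Since $N$ is normal, $H$ preserves this set, and so has a fixed point in it. That point is fixed by $HN$.

*Finite boundedness.* Finite substructures of $\mathfrak H$ satisfy the following universal conditions, each of which involves at most six elements.

1. The relations respect the two sorts, and the points are linearly ordered.
2. The levels and the expressions $d(x,y)$ are linearly preordered. Distinct levels are inequivalent, and $d(x,y)$ is equivalent to $d(y,x)$.
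3. $E$ is a well-defined symmetric irreflexive relation on the equivalence classes.
4. If $x<y<z$, then $d(x,z)$ is equivalent to the larger of $d(x,y)$ and $d(y,z)$.

Conversely, take a finite structure satisfying these conditions. Embed its ordered graph of equivalence classes into $\Lambda$. Let its points be $x_1<\dots<x_r$. Map $x_1$ to the zero function, and obtain the image of $x_{i+1}$ from that of $x_i$ by adding $1$ at the level $d(x_i,x_{i+1})$. By condition 4 this is an embedding. ∎

### B.2 Proof of Proposition 8

Suppose $o\subseteq\ker S$. Prover keeps a current position in a finite closed set that meets $o$, and always plays the orbit of an actual move inside this set. Only finitely many rationals occur, so no thread diverges.

Conversely, suppose Prover wins from $o$ but $o\not\subseteq\ker S$. Let $(U,\sigma)$ be the refutation of Proposition 4, so that $o\subseteq U$. Consider the infinite plays from $o$ in which Refuter follows $\sigma$ and no thread diverges. They stay in $U$ and form a nonempty ω-regular language. Hence one of them is ultimately periodic, with period $\tau_1\cdots\tau_p$.

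Extend the period in both directions, and form a graph on $\mathbb Z\times\{1,\dots,n\}$. Call $\{t\}\times\{1,\dots,n\}$ *layer* $t$. For nodes $a,b$ in layers $t$ or $t+1$, draw an edge from $a$ to $b$ if $\tau_{t+1}$ says $a\le b$. Mark it *strict* if it says $a<b$.

Consecutive orbits have matching projections, so every finite stretch of the sequence is realised by rationals. Each $\tau_t$ compares all nodes of its two layers. This gives:

> (∗) If a path leads from $a$ to a node $b$ in the same or an adjacent layer, there is an edge from $a$ to $b$. If the path contains a strict edge, this edge is strict, and $a\ne b$.

Identify layers modulo $p$. Suppose no cycle of the quotient contains a strict edge. Give each node the largest number of strict edges on a path ending in it. These numbers satisfy all edges, so they realise $\tau_1,\dots,\tau_p$ as a $\to_\sigma$-cycle. This contradicts condition (ii).

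So some cycle of the quotient contains a strict edge. It lifts to a path from a node $(t,j)$ to $(t+zp,j)$, and $z\ne0$ by (∗).

Suppose $z>0$. Select the first node of the path in each of the layers $t,\dots,t+zp-1$, and then its endpoint. These nodes occur on the path in this order. By (∗), consecutive ones are joined by edges, at least one of them strict. Repeating this segment periodically gives a divergent increasing thread of the play. If $z<0$, the same argument applied to the reversed path gives a divergent decreasing thread. Both cases contradict the choice of the play.

For the time bound, a Büchi automaton with $O(n)$ states guesses a divergent thread. It has an equivalent deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities (Piterman 2007). The product with the game is a parity game with $O(n)$ priorities. If it has $M$ vertices, it can be solved in time $M^{O(n)}$. ∎

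### B.3 Proof of Proposition 9

A *chain* in a network is a sequence of variables, repetitions allowed, in which each is related to the next by a TPP or NTPP atom.

**Lemma 1.** *Suppose every chain of an unsatisfiable network has at most $h$ entries. Then some subnetwork with at most $2h+2$ variables is unsatisfiable.*

*Proof.* By Appendix A, we may look for solutions in finite unions of forks. Each atom imposes *clauses*, which every fork must satisfy, and *demands*, each of which some fork or its mirror image must satisfy.

| Atom | Clauses, for all $i,j$ | Demands |
|---|---|---|
| DC$(u,v)$ | $\neg u^i\vee\neg v^j$ | none |
| EC$(u,v)$ | $\neg u^i\vee\neg v^i$ | $u^0\wedge v^1$ |
| PO$(u,v)$ | none | $u^0\wedge v^0$; $\ u^0\wedge\neg v^0$; $\ v^0\wedge\neg u^0$ |
| TPP$(u,v)$ | $u^i\to v^i$ | $v^0\wedge\neg u^0$; $\ u^0\wedge\neg v^1$ |
| NTPP$(u,v)$ | $u^i\to v^j$ | $v^0\wedge\neg u^0$ |

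Every variable $u$ also has the demand $u^0$, since regions are nonempty. The clauses are invariant under mirroring, and each demand may use its own fork. So a network is satisfiable iff each demand, taken separately, is consistent with the clauses.

Take an inconsistent demand. Set its positive literals to true, propagate along the implications, and set all other bits to false. The result must violate a negative literal of the demand or a negative clause. This violation uses at most two propagation sequences, and each follows a chain. The variables of these chains and of the demand induce the required subnetwork. ∎

*Proof of Proposition 9.* ($\Rightarrow$) Let $X$ be a finite closed set that meets $o$. Proper parthood is a strict partial order on the finitely many regions in $X$. Number these regions so that proper parts get smaller numbers. Replacing each position by its orbit and its tuple of numbers gives a finite closed set of $S^\sharp$.

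($\Leftarrow$) Let $Y$ be a finite closed set of $S^\sharp$ containing $y_*=(o,\rho)$. Let $W$ be the set of rationals occurring in $Y$, and put $h=|W|$. For each $y\in Y$ and each $i$, choose a $\to_i$-successor $y_i\in Y$ and an orbit $\tau_{y,i}\subseteq{\to_i}$ of $S$ that witnesses this move. Let $\theta_{y,i}(\bar u,\bar v)$ be the conjunction of all equalities and network atoms true in $\tau_{y,i}$.

Using new predicates $P_y$ and $T_{y,i}$, let $\psi$ be the conjunction, over all $y$ and $i$, of the guarded sentences
$$
\begin{gathered}
\exists\bar u\,P_{y_*}(\bar u),\qquad
\forall\bar u\,\big(P_y(\bar u)\to\exists\bar v\,T_{y,i}(\bar u,\bar v)\big),\\
\forall\bar u\bar v\,\big(T_{y,i}(\bar u,\bar v)\to\theta_{y,i}(\bar u,\bar v)\wedge P_{y_i}(\bar v)\big).
\end{gathered}
$$
Let $q$ be the union of the conjunctive queries given by all chains with $h+1$ entries and all unsatisfiable networks with at most $2h+2$ variables.

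The sentence $\psi\wedge\neg q$ has a model with universe $\mathfrak R\times W$, defined as follows.

- For $y=(o',\rho')$, the predicate $P_y$ holds of the region tuples of the positions in $o'$, paired coordinatewise with $\rho'$.
- $T_{y,i}$ holds of the region tuples of the pairs in $\tau_{y,i}$, paired coordinatewise with the numbers of $y$ and $y_i$.
- A base relation holds of $(u,a)$ and $(v,b)$ if it holds of $u,v$ and, in the case of TPP and NTPP, also $a<b$.

This structure satisfies $\psi$. Indeed, every position in the first projection of $\tau_{y,i}$ extends to a pair in $\tau_{y,i}$, and the numbers of $y$ and $y_i$ rank every such pair. It falsifies $q$, because the second component increases along chains, and projection to $\mathfrak R$ turns any match of a network into a solution.

By finite controllability, $\psi\wedge\neg q$ has a finite model $M$. Its base relations form a network whose chains have at most $h$ entries and whose subnetworks with at most $2h+2$ variables are satisfiable. By Lemma 1 this network has a solution $f:M\to\mathfrak R$.

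For $y\in Y$, let $q_y\in Q$ be the finite component of the positions in its orbit. Put
$$X=\{(q_y,f(\bar a))\mid y\in Y,\ M\models P_y(\bar a)\}.$$
Suppose $P_y(\bar a)$ holds, and fix $i$. There is a $\bar b$ with $\theta_{y,i}(\bar a,\bar b)$ and $P_{y_i}(\bar b)$. The formula $\theta_{y,i}$ determines the base relation between any two coordinates, and $\mathfrak R$ is homogeneous. So the pair
$$\big((q_y,f(\bar a)),\ (q_{y_i},f(\bar b))\big)$$
lies in $\tau_{y,i}\subseteq{\to_i}$. Hence $X$ is a finite closed subset of $\Omega$. It meets $o$ because $P_{y_*}$ is nonempty. Since the kernel is invariant, $o\subseteq\ker S$. ∎
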